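\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\TA}{\mathrm{TA}(\mathcal{C})}
\renewcommand{\phi}{\varphi}

\newtheorem{thmspecial}{Theorem}
\newtheorem{corspecial}[thmspecial]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
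\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[The Tits Alternative and general graph products]{Outer automorphism groups of general graph products: a criterion for the Tits Alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the outer automorphism group of a graph product of finitely generated groups satisfies the Tits Alternative. There is no restriction on the finite graph or on the vertex groups. The criterion involves only the automorphisms of the subgroups generated by vertices with a common star.

Under a chain condition the criterion can be checked one vertex at a time, and a small cancellation example shows that in general it cannot. For the polycyclic form of the alternative no chain condition is needed: the finitely generated groups $A$ for which $A$ and $\Out(A)$ satisfy it form a class that is closed under graph products.
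\end{abstract}

\maketitle

Let $\Gamma$ be a finite simplicial graph, with a nontrivial group $G_v$ attached to each vertex $v$. Green's \emph{graph product} $G=G_\Gamma$ \cite{Green} is obtained from the free product of these vertex groups by making $G_u$ commute with $G_v$ for each edge $\{u,v\}$. Free products, direct products, and right-angled Artin and Coxeter groups all arise in this way.

A group satisfies the \emph{Tits Alternative} if each of its subgroups is virtually solvable or contains the free group $F_2$. If ``solvable'' can be replaced by ``polycyclic'', we speak of the \emph{polycyclic Tits Alternative}. Antol\'in and Minasyan showed that both properties pass from the vertex groups to $G$ \cite{AM}. This paper answers the corresponding question for $\Out(G)$.

Several cases are known. Bestvina, Feighn and Handel treated free groups \cite{BFH00,BFH05}. Horbez treated free products of countable freely indecomposable groups $G_i$ for which $G_i$ and $\Out(G_i)$ satisfy the alternative \cite{HorbezTA}. Combined with work of Charney and Vogtmann \cite{CV11}, this settled right-angled Artin groups. Sale and Susse then proved that $\Out(G)$ satisfies the polycyclic Tits Alternative when the vertex groups are finitely generated abelian \cite[Theorem 1]{SaleSusse}, and Fioravanti has since done so for every virtually compact special group $G$ \cite{Fioravanti}.

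For general vertex groups, the available descriptions of $\Aut(G)$ restrict the graph. Genevois and Martin computed $\Aut(G)$ for cycles, obtaining a combination theorem for the Tits Alternative \cite{GMcyclic}, and for certain other graphs \cite{GM}. Escalier and Horbez recently found generators when the graph is what they call almost strongly reduced and the vertex groups are freely indecomposable \cite{EH}.

To state our criterion, call two vertices \emph{twins} if they have the same star. A twin class $X$ is a clique, so the subgroup $G_X$ it generates is the direct product of its vertex groups. A \emph{cone vertex} is one whose star is $\Gamma$. The set $K$ of cone vertices is either empty or a twin class. A \emph{Grushko decomposition} of a group is a splitting as a free product of finitely many freely indecomposable groups, among which we allow $\Z$. Every finitely generated group has one.

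\begin{thmspecial}\label{thms:main}
Let $G$ be a graph product, over a finite graph, of countable groups that have Grushko decompositions.
\begin{enumerate}
\item $\Out(G)$ satisfies the Tits Alternative if and only if $\Out(G_K)$ does and $\Aut(G_X)$ does for every twin class $X\neq K$.
\item $\Aut(G)$ satisfies the Tits Alternative if and only if $\Aut(G_X)$ does for every twin class $X$.
\end{enumerate}
If the vertex groups and their centers are finitely generated, then both statements also hold for the polycyclic Tits Alternative.
\end{thmspecial}

For finitely generated abelian vertex groups, each $\Aut(G_X)$ is a finite extension of some $\GL(n,\Z)$, and we recover the theorem of Sale and Susse. Torsion-free abelian vertex groups of finite rank are also covered, since then $\Aut(G_X)\le\GL(n,\mathbb{Q})$.

When $\Gamma$ has no twins, Theorem~\ref{thms:main} is a condition on the individual vertex groups. The next two results extend this to all graphs.

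\begin{thmspecial}\label{thms:vertex}
Let $G$ be a graph product of finitely generated groups. Suppose that $\Inn(G_v)$ satisfies the ascending chain condition on direct factors whenever $v$ has a twin other than itself.

Then $\Out(G)$ satisfies the Tits Alternative if and only if $\Out(G_v)$ does for all $v\in K$ and $\Aut(G_v)$ does for all $v\notin K$. Also, $\Aut(G)$ satisfies it if and only if every $\Aut(G_v)$ does.
\end{thmspecial}

\begin{thmspecial}\label{thms:poly}
Let $G$ be a graph product of finitely generated groups that satisfy the polycyclic Tits Alternative. Then $\Out(G)$ satisfies this alternative if and only if $\Out(G_v)$ does for all $v\in K$ and $\Aut(G_v)$ does for all $v\notin K$.

In particular, the class of finitely generated groups $A$ such that $A$ and $\Out(A)$ satisfy the polycyclic Tits Alternative is closed under graph products over finite graphs.
\end{thmspecial}

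This class contains the three families below; see \cite[Section 7]{HorbezTA} and \cite{Fioravanti} for their outer automorphism groups.

\begin{corspecial}
Suppose each vertex group is virtually polycyclic, or virtually compact special, or torsion-free and hyperbolic relative to finitely many virtually polycyclic subgroups. Then every subgroup of $\Out(G)$ is virtually polycyclic or contains $F_2$.
\end{corspecial}

Finally, neither the chain condition in Theorem~\ref{thms:vertex} nor the Grushko hypothesis in Theorem~\ref{thms:main} can be dropped. In particular, the twin classes in Theorem~\ref{thms:main} cannot be replaced by vertices, even for finitely generated groups.

\begin{thmspecial}\label{thms:examples}\leavevmode
\begin{enumerate}
\item There is a $2$--generator group $A$ such that $A$, $\Aut(A)$ and $\Out(A)$ satisfy the Tits Alternative, but $\Aut(A^5)$ and $\Out(A^5)$ do not.
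\item There is a countable group $B$ such that $\Aut(B)$ satisfies the Tits Alternative, but $\Out(B*B*B*B*B)$ does not.
\end{enumerate}
\end{thmspecial}

The proof of Theorem~\ref{thms:main} is an induction on the graph, in the manner of \cite{CV09,CV11,SaleSusse}. As in the work of Day and Wade \cite{DayWade}, we carry a family of invariant subgroups through the induction, and free products are handled using Horbez's results. The earlier arguments for graph products rely on generators for $\Aut(G)$. We use none, and instead find invariant subgroups directly, starting from Genevois's description of maximal product subgroups \cite{Genevois}. They give homomorphisms from a finite index subgroup of $\Out(G)$ to the groups $\Out(G_v)$. These targets need not satisfy the alternative, because it does not pass to quotients. We therefore show that, on a subgroup without $F_2$, the homomorphism to $\Out(G_v)$ virtually lifts to $\Aut(G_v)$ for each $v\notin K$.

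Section~\ref{sec:prelim} collects background. Section~\ref{sec:fi} constructs the finite index subgroups and the homomorphisms, and Section~\ref{sec:kernels} studies their kernels and lifts. Theorems~\ref{thms:main}, \ref{thms:vertex} and~\ref{thms:poly} are proved in Section~\ref{sec:TA}, and Theorem~\ref{thms:examples} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}
Graphs are finite, and we identify a set of vertices with the subgraph it induces. The link $\lk\Lambda$ is the set of vertices adjacent to all of $\Lambda$, and $\st(v)=\{v\}\cup\lk(v)$. A graph is a \emph{join} $\Lambda\star\Theta$ if it is partitioned into nonempty sets $\Lambda,\Theta$ with $\Theta\subseteq\lk\Lambda$. The components of the complementary graph give a canonical decomposition
\begin{equation}\label{eq:join}
\Gamma=K\star\Lambda_1\star\dots\star\Lambda_s,
\end{equation}
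where each $\Lambda_i$ has at least two vertices and is not a join. Here $K$ may be empty and $s$ may be zero.

\subsection{Graph products}
Vertex groups are always nontrivial and countable. For $\Lambda\subseteq\Gamma$, let $G_\Lambda$ be the subgroup generated by the $G_v$ with $v\in\Lambda$. It is the graph product over $\Lambda$, and killing the other vertex groups defines a retraction $r_\Lambda\colon G\to G_\Lambda$. Conjugates of the $G_\Lambda$ are called \emph{parabolic}. We use the following facts from \cite[Section 3]{AM}.
\begin{enumerate}[(P1)]
\item $G_\Lambda\cap G_\Theta=G_{\Lambda\cap\Theta}$. If $\Lambda\neq\emptyset$, the normalizer of $G_\Lambda$ is $G_\Lambda\times G_{\lk\Lambda}$.
\item If $gG_\Lambda g^{-1}\le G_\Theta$, then $\Lambda\subseteq\Theta$ and $gG_\Lambda g^{-1}=hG_\Lambda h^{-1}$ for some $h\in G_\Theta$. In particular, no parabolic subgroup properly contains one of its conjugates.
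\item Each subset $Y\subseteq G$ lies in a smallest parabolic subgroup $\Pc(Y)$.
\end{enumerate}
By (P2), chains of parabolic subgroups have bounded length, so $\Pc(Y)=\Pc(Y')$ for some finite $Y'\subseteq Y$. By (P1), the center of $G$ is $Z(G)=\prod_{v\in K}Z(G_v)$.

The next lemma is due to Genevois \cite{Genevois}. We include a short proof.

\begin{lem}\label{lem:products}
A subgroup $D=A\times B$ of $G$ with $A,B\neq1$ is conjugate into some $G_\Lambda$, where $\Lambda$ is a join or a single vertex.
\end{lem}

\begin{proof}
Replacing $G$ by $\Pc(D)$, assume $\Pc(D)=G$. Suppose that $\Gamma$ has at least two vertices and is not a join. By (P1), the normalizer of a proper nontrivial parabolic subgroup is a proper parabolic subgroup. Hence $\Pc(N)=G$ for every nontrivial normal subgroup $N$ of $D$.

Fix $v$ and consider the Bass--Serre tree of $G=G_{\st(v)}*_{G_{\lk(v)}}G_{\Gamma\setminus v}$. Its vertex stabilizers are proper parabolic subgroups. Some finitely generated subgroup of $A$ therefore fixes no vertex, so $A$ contains a hyperbolic element. So does $B$. These two elements commute and thus share an axis. As $B$ centralizes the first and $A$ the second, $D$ acts on this axis by translations. The kernel is normal in $D$ and fixes a vertex, so it is trivial. Thus $D$ is cyclic of infinite order, which is absurd.
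\end{proof}

\begin{cor}\label{cor:products}
Suppose $\Gamma$ has at least two vertices.
\begin{enumerate}
\item If $\Gamma$ is not a join, then $G$ is centerless and directly indecomposable.
\item If $\Gamma$ is connected, then $G$ is freely indecomposable and $G\not\cong\Z$. Moreover $\Aut(G)$ permutes the conjugacy classes of the subgroups $G_J$, for $J$ a maximal join in $\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from $K=\emptyset$, Lemma~\ref{lem:products} and (P2).

For (2), let $G$ act on a tree with trivial edge stabilizers. For each edge $\{u,v\}$ of $\Gamma$, the group $G_u\times G_v$ fixes a unique point, and edges sharing an endpoint give the same point. So $G$ fixes a point. Finally, every vertex lies in a join. By Lemma~\ref{lem:products} and (P2), the conjugates of the $G_J$ are therefore exactly the maximal subgroups among those that split as nontrivial direct products.
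\end{proof}

\subsection{The two alternatives}\label{sec:C}
Throughout, $\C$ is either the class of virtually solvable groups or the class of virtually polycyclic groups. Each is closed under subgroups, quotients, extensions and finite index overgroups. A group is \emph{$F_2$--free} if it has no subgroup isomorphic to $F_2$. This property passes to subgroups and quotients. A group satisfies $\TA$ if all its $F_2$--free subgroups lie in $\C$.

The property $\TA$ passes to subgroups, extensions and finite index overgroups, and to graph products \cite[Theorem A]{AM}. It holds for $\GL(n,\Z)$, by the theorems of Tits \cite{Tits} and Mal'cev, and hence for the automorphism group of any finitely generated abelian group.

\smallskip
\noindent\textbf{Convention.} When $\C$ is the class of virtually polycyclic groups, the vertex groups and their centers are assumed to be finitely generated. Thus in both cases the groups $Z(G_\Theta)$ and $\Hom(G_\Lambda,Z(G_\Theta))$ belong to $\C$.

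\subsection{Restriction and factor maps}\label{sec:res}
Write $\ad_g(x)=gxg^{-1}$. By (P1), the normalizer of $G_\Lambda$ acts on it by inner automorphisms. So a subgroup of $\Out(G)$ that preserves the conjugacy class of $G_\Lambda$ has a \emph{restriction map} to $\Out(G_\Lambda)$. A subgroup that preserves $\ker r_\Lambda$ has a \emph{factor map} to $\Out(G_\Lambda)$. Since $r_\Lambda\circ\ad_g=\ad_{r_\Lambda(g)}\circ r_\Lambda$, both maps are given by
\begin{equation}\label{eq:rho}
\rho_\Lambda(\Phi)=\big[\,r_\Lambda\circ\phi|_{G_\Lambda}\big],\qquad\text{for any representative $\phi$ of $\Phi$.}
\end{equation}

A subgroup of a group $G$ is \emph{virtually invariant} if its conjugacy class has a finite orbit under $\Aut(G)$. Suppose $M$ is virtually invariant in $G$. Then a virtually invariant subgroup of $M$ is virtually invariant in $G$. If $M$ is normal, the same holds for the preimage of a virtually invariant subgroup of $G/M$. Both facts hold because a finite index subgroup of $\Out(G)$ is represented by automorphisms that preserve $M$.

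\section{Finite index subgroups}\label{sec:fi}

A vertex group may itself be a graph product, and automorphisms need not respect the given decomposition. Two mild conditions will control this up to finite index.

\begin{defn}
The graph product $G$ is \emph{prepared} if:
\begin{enumerate}[(A1)]
\item $G_v$ is freely indecomposable for every $v\notin K$;
\item no vertex group has infinitely many nontrivial centerless direct factors that pairwise commute and are pairwise isomorphic.
\end{enumerate}
\end{defn}

If $G$ is prepared then so is each $G_\Lambda$, since a non-cone vertex of $\Lambda$ is a non-cone vertex of $\Gamma$.

\subsection{Direct factors}

\begin{lem}\label{lem:sym}
If $\Aut(A)$ or $\Out(A)$ satisfies the Tits Alternative, then $A$ has no family of direct factors as in (A2).
\end{lem}

\begin{proof}
Let $Q_1,Q_2,\dots$ be such a family. By induction, $A=Q_1\times\dots\times Q_n\times C_n$, where $C_n$ is the centralizer of $Q_1\cdots Q_n$. Identify all the $Q_i$ with one group. Permuting $Q_1,\dots,Q_n$ and fixing $C_n$ gives compatible actions of the finite symmetric groups on $A$. No nontrivial permutation acts as an inner automorphism. So $\Aut(A)$ and $\Out(A)$ contain the finitary symmetric group of $\mathbb{N}$, which is locally finite and not virtually solvable.
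\end{proof}

\begin{lem}\label{lem:factor}
Let $P$ be a nontrivial, centerless, directly indecomposable direct factor of $A=A_1\times\dots\times A_n$. Then $PZ(A)=QZ(A)$ for some direct factor $Q\cong P$ of some $A_j$.
\end{lem}

\begin{proof}
Let $\pi\colon A\to P$ be the projection. The groups $\pi(A_i)$ commute and generate the centerless group $P$, so $P$ is their direct product. Hence $\pi(A_i)=1$ for all $i$ but one, say $j$. Then $P$ centralizes $A_i$ for $i\neq j$, so $P\le A_jZ(A)$. Let $Q$ be the projection of $P$ to $A_j$. It is normal, and $QZ(A)=PZ(A)$. As $\pi$ kills $Z(A)$, it maps $Q$ isomorphically onto $P$. Therefore $A_j=Q\times(A_j\cap\ker\pi)$.
\end{proof}

\begin{prop}\label{prop:joinfactors}
Let $G$ be prepared, and write $\Gamma$ as in \eqref{eq:join}. Then the normal subgroups $G_{\Lambda_i}Z(G)$, $G_{\Gamma\setminus\Lambda_i}$ and $G_K$ are virtually invariant.
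\end{prop}

\begin{proof}
The second subgroup is the centralizer of the first, and $G_K=\bigcap_iG_{\Gamma\setminus\Lambda_i}$. So it is enough to consider $G_{\Lambda_i}Z(G)$.

By Corollary~\ref{cor:products}(1), Lemma~\ref{lem:factor} applies to $\phi(G_{\Lambda_i})$ for every $\phi\in\Aut(G)$, with the decomposition $G=\prod_{v\in K}G_v\times\prod_jG_{\Lambda_j}$. Hence $\phi(G_{\Lambda_i}Z(G))$ is either some $G_{\Lambda_j}Z(G)$, or is $QZ(G)$ for a direct factor $Q\cong G_{\Lambda_i}$ of some $G_v$ with $v\in K$.

Suppose $Q$ and $Q'$ are two such factors of the same $G_v$, and let $C$ be the centralizer of $Q$ in $G_v$. Apply Lemma~\ref{lem:factor} to $Q'$ and $G_v=Q\times C$. Either $Q'Z(G_v)=QZ(G_v)$, or $Q'\le CZ(G_v)=C$. An infinite orbit would thus give infinitely many commuting copies of $G_{\Lambda_i}$ as direct factors of one vertex group, contrary to (A2).
\end{proof}

\subsection{Pieces and stars}
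Suppose $\Gamma$ has at least two vertices. It is of exactly one of three types, and we define its \emph{pieces} accordingly.
\begin{enumerate}[(I)]
\item If $\Gamma$ is disconnected, the pieces are its components, except for the isolated vertices $v$ with $G_v\cong\Z$.
\item If $\Gamma$ is a join, the pieces are the $\Lambda_i$ in \eqref{eq:join}.
\item If $\Gamma$ is connected and not a join, the pieces are its maximal joins.
\end{enumerate}
Each piece is a proper subgraph. Let $\Out^0(G)$ be the subgroup of $\Out(G)$ that, for each piece $\Lambda$, preserves the conjugacy class of $G_\Lambda$ in types (I) and (III), and preserves $G_\Lambda Z(G)$ in type (II). Formula \eqref{eq:rho} defines a homomorphism
\[\rho_\Lambda\colon\Out^0(G)\to\Out(G_\Lambda).\]
It is a restriction map in types (I) and (III), and a factor map in type (II).

\begin{lem}\label{lem:out0}
If $G$ is prepared, then $\Out^0(G)$ has finite index in $\Out(G)$.
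\end{lem}

\begin{proof}
In type (I), by (A1) and Corollary~\ref{cor:products}(2), the groups $G_\Lambda$ are the factors not isomorphic to $\Z$ in a Grushko decomposition of $G$. Kurosh's theorem shows that $\Aut(G)$ permutes their conjugacy classes. Type (II) is Proposition~\ref{prop:joinfactors}, and type (III) is Corollary~\ref{cor:products}(2).
\end{proof}

A vertex $u$ is \emph{loose} if $G_u\cong\Z$ and $\lk(u)\subseteq\lk(y)$ for some $y\neq u$. Such a $y$ is not adjacent to $u$, so cone vertices are not loose.

\begin{lem}\label{lem:loose}
If a vertex $u$ of a piece $\Lambda$ is loose in $\Gamma$, then it is loose in $\Lambda$.
\end{lem}

\begin{proof}
It suffices to show that $y\in\Lambda$, for $y$ as above. In type (I), $u$ is not isolated, so $u$ and $y$ have a common neighbor. In type (II), $y\in\Lambda$ because $y$ is not adjacent to $u$. In type (III), write $\Lambda=J_1\star J_2$ with $u\in J_1$. Then $J_2\subseteq\lk(y)$, so $\Lambda\cup\{y\}$ is a join, and $y\in\Lambda$ by maximality.
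\end{proof}

Let $K(v)=\{w\mid\st(v)\subseteq\st(w)\}$. This is the set of cone vertices of $\st(v)$.

\begin{prop}\label{prop:stars}
If $G$ is prepared and $v$ is not loose, then $G_{\st(v)}$ and $G_{K(v)}$ are virtually invariant.
\end{prop}

\begin{proof}
We treat $G_{\st(v)}$ by induction on $|\Gamma|$, using the two facts from Section~\ref{sec:res}. There is nothing to prove if $v$ is a cone vertex, so assume it is not.

In types (I) and (III), some piece $\Lambda$ contains $\st(v)$. Indeed, an isolated vertex with group $\Z$ would be loose, and in type (III) every star is a join. The link of $v$ is the same in $\Lambda$ as in $\Gamma$, so $v$ is not loose in $\Lambda$. By induction $G_{\st(v)}$ is virtually invariant in $G_\Lambda$, and hence in $G$ by Lemma~\ref{lem:out0}.

In type (II), $v$ lies in a piece $\Lambda$. Every vertex of $\Lambda$ is adjacent to all of $\Gamma\setminus\Lambda$, so again $v$ is not loose in $\Lambda$. Now $G_{\st(v)}$ is the preimage of $G_{\st(v)\cap\Lambda}$ under $G\to G/G_{\Gamma\setminus\Lambda}=G_\Lambda$. Induction and Proposition~\ref{prop:joinfactors} apply.

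Finally, $G_{K(v)}$ is virtually invariant in $G_{\st(v)}$ by Proposition~\ref{prop:joinfactors}.
\end{proof}

\subsection{Triangular subgroups}
Vertices that are not twins may become twins in a piece. The following structure remembers how to tell them apart.

\begin{defn}
An \emph{ordering} of $\Gamma$ consists of a set $W\subseteq\Gamma$ containing all non-loose vertices, and a partial order $\preceq$ on $W$ such that $v\preceq w$ implies $\st(v)\subseteq\st(w)$. For $v\in W$, let $U_v$ be the clique $\{w\in W\mid v\preceq w\}$.

Given an ordering, a subgroup of $\Out(G)$ is \emph{triangular} if it preserves the conjugacy class of $G_{U_v}$ for every $v\in W$.
\end{defn}

\begin{cor}\label{cor:triangular}
If $G$ is prepared and no two distinct vertices are twins, then a finite index subgroup of $\Out(G)$ is triangular for some ordering.
\end{cor}

\begin{proof}
Let $W$ be the set of non-loose vertices, ordered by inclusion of stars. Let $v\in W$ and $w\in K(v)\setminus v$. If $\lk(w)\subseteq\lk(y)$, then $v\in\lk(y)$, so $y\in\st(v)\subseteq\st(w)$. This forces $y=w$, so $w$ is not loose. Hence $U_v=K(v)$, and Proposition~\ref{prop:stars} applies.
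\end{proof}

\begin{lem}\label{lem:rhov}
Let $H\le\Out(G)$ be triangular, and let $v\in W$.
\begin{enumerate}
\item Formula \eqref{eq:rho} defines a homomorphism $\rho_v\colon H\to\Out(G_v)$.
\item If $v$ is a cone vertex, then $\phi\mapsto r_v\circ\phi|_{G_v}$ is a homomorphism from the preimage of $H$ in $\Aut(G)$ to $\Aut(G_v)$.
\item Suppose $H\le\Out^0(G)$ and $\Lambda$ is a piece. Then $(W\cap\Lambda,\preceq)$ is an ordering of $\Lambda$, the group $\rho_\Lambda(H)$ is triangular for it, and $\rho_v\circ\rho_\Lambda=\rho_v$ when $v\in W\cap\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi$ represent an element of $H$ and preserve $G_{U_v}$. For $w\in U_v$, the group $\phi(G_{U_w})$ is a conjugate of $G_{U_w}$ inside $G_{U_v}$. By (P2) the conjugating element can be taken in $G_{U_v}$, where $G_{U_w}$ is normal. So $\phi$ preserves $G_{U_w}$, and therefore preserves $G_{U_v\setminus v}$. The restriction map to $G_{U_v}$ can thus be followed by the factor map to $G_v$, proving (1). If $v\in K$ then $U_v\subseteq K$, so $G_{U_v}$ is normal and every representative preserves it. This gives (2).

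For (3), we obtain an ordering by Lemma~\ref{lem:loose}. Let $v\in W\cap\Lambda$ and put $P=G_{U_v\cap\Lambda}=r_\Lambda(G_{U_v})$. By \eqref{eq:rho}, every element of $\rho_\Lambda(H)$ sends $P$ into a $G_\Lambda$--conjugate of $P$. So does its inverse, and (P2) shows that the conjugacy class of $P$ is preserved. The last assertion holds because $r_v\circ r_\Lambda=r_v$.
\end{proof}

\section{Kernels and lifts}\label{sec:kernels}

We now consider the three types of graph separately.

\subsection{The amalgamated restriction}
The first result is the analogue for arbitrary vertex groups of the abelian kernel theorems in \cite{CV09,SaleSusse}.

\begin{prop}\label{prop:kernelIII}
Let $\Gamma$ be connected, and let $\mathcal{K}\le\Out(G)$ consist of the classes of automorphisms that agree with a conjugation on each $G_{\st(v)}$. Then $\mathcal{K}$ is abelian and lies in $\C$.
\end{prop}

\begin{proof}
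Consider the tuples $(\phi,(g_v)_{v\in\Gamma})$ with $\phi\in\Aut(G)$ and $\phi=\ad_{g_v}$ on $G_{\st(v)}$. They form a group $\widetilde{\mathcal{K}}$ under
\[(\psi,(h_v))\,(\phi,(g_v))=(\psi\phi,(\psi(g_v)h_v)),\]
and this group maps onto $\mathcal{K}$.

For an oriented edge $(u,v)$, put $E=\st(u)\cap\st(v)$ and $c_{uv}=g_u^{-1}g_v$. This element centralizes $G_E$, which contains $G_u$ and $G_v$. By (P1) it lies in $G_{\st(u)}\cap G_{\st(v)}=G_E$, so $c_{uv}\in Z(G_E)$. In particular $\psi(c_{uv})=h_uc_{uv}h_u^{-1}$, and
\[(\psi(g_u)h_u)^{-1}\,\psi(g_v)h_v=h_u^{-1}\psi(c_{uv})h_v=c_{uv}\cdot h_u^{-1}h_v.\]
The $c_{uv}$ therefore define a homomorphism from $\widetilde{\mathcal{K}}$ to a finite product of groups $Z(G_E)$. For a tuple in its kernel all the $g_v$ are equal, as $\Gamma$ is connected, and so $\phi$ is inner. Thus $\mathcal{K}$ is a quotient of a subgroup of that product.
\end{proof}

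\subsection{Joins}

\begin{prop}\label{prop:kernelII}
Let $\Gamma$ be a join and let $H\le\Out^0(G)$ be triangular. If $\rho_v(H)=1$ for all $v\in K$ and $\rho_\Lambda(H)=1$ for all pieces $\Lambda$, then $H\in\C$.
\end{prop}

\begin{proof}
Note that $K\subseteq W$. List the groups $G_v$ with $v\in K$ so that $G_w$ precedes $G_v$ whenever $v\prec w$, and follow them by $G_{\Lambda_1},\dots,G_{\Lambda_s}$. This gives a decomposition $G=A_1\times\dots\times A_m$. Each partial product $M_j=A_1\times\dots\times A_j$ is generated by normal subgroups of the forms $G_{U_v}$, with $v\in K$, and $G_{\Lambda_i}Z(G)$. Hence it is preserved by $H$. By hypothesis, each element of $H$ has a representative acting trivially on every $M_j/M_{j-1}$.

It remains to see that the group of all automorphisms with this property lies in $\C$. It acts on $G/A_1=A_2\times\dots\times A_m$, with image in $\C$ by induction on $m$. An element of the kernel fixes $A_1$ and sends $b\in A_2\times\dots\times A_m$ to $f(b)b$, where $f(b)\in A_1$ centralizes $A_1$. So the kernel embeds in $\Hom(A_2\times\dots\times A_m,Z(A_1))$, which lies in $\C$.
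\end{proof}

\subsection{Free products}\label{sec:free}
In this subsection $G=G_1*\dots*G_k*F_N$, where the $G_i$ are nontrivial countable groups and $k+N\ge2$. Let $\Out(G,\F)$ be the subgroup of $\Out(G)$ preserving the conjugacy class of each $G_i$, and let $\Out(G,\F^{(t)})$ be the kernel of its restriction map to $\prod\Out(G_i)$.

By Kurosh's theorem, a subgroup $M\le G$ is the free product of a free group and of representatives of the $M$--conjugacy classes of nontrivial intersections $M\cap gG_ig^{-1}$. Its \emph{Kurosh rank} $\rk(M)$ is the rank of the free group plus the number of these classes. A \emph{proper relative free factor} is a nontrivial vertex stabilizer, not conjugate to any $G_i$, in a nontrivial free splitting of $G$ in which every $G_i$ is elliptic.

We quote three results of Horbez. We call an $\mathbb{R}$--tree \emph{admissible} if it has a minimal nontrivial isometric $G$--action with trivial arc stabilizers in which every $G_i$ fixes a point.

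\begin{thm}[Horbez]\label{thm:horbez}\leavevmode
\begin{enumerate}
\item \cite[Section 6]{HorbezTA} If every $G_i$ satisfies $\TA$, then so does $\Out(G,\F^{(t)})$.
\item \cite[Section 5]{HorbezTA} If $k+N\ge3$, then an $F_2$--free subgroup of $\Out(G,\F)$ virtually preserves either the conjugacy class of a proper relative free factor, or the equivariant homothety class of an admissible tree.
\item \cite[Section 4.1]{HorbezBdry} Let $x$ be a point of an admissible tree, and let $d(x)$ be the number of $\Stab(x)$--orbits of directions at $x$. Then $2\rk(\Stab(x))+d(x)\le2(k+N)$. In particular $d(x)<\infty$ and $\rk(\Stab(x))<k+N$.
\end{enumerate}
\end{thm}

If $k\geq1$ and $k+N=2$, then all of $\Out(G,\F)$ preserves an admissible tree, namely the Bass--Serre tree of the splitting $G_1*G_2$ or $G_1*_{\{1\}}$; see \cite[Section 2]{HorbezTA}.

A homomorphism $H\to\Out(A)$ \emph{virtually lifts} if its restriction to some finite index subgroup of $H$ factors through $\Aut(A)\to\Out(A)$. The device used below, lifting by fixing a direction, comes from the work of Guirardel and Levitt on stabilizers of trees that is used in \cite[Section 3]{HorbezTA}.

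\begin{prop}\label{prop:lift}
If $k\ge1$ and $H\le\Out(G,\F)$ is $F_2$--free, then the restriction map $H\to\Out(G_1)$ virtually lifts.
\end{prop}

\begin{proof}
We induct on $(k+N,N)$ in the lexicographic order, passing to finite index subgroups of $H$ when needed. We first record a reduction.

\smallskip
\noindent$(*)$ \emph{The conclusion holds if $H$ preserves the conjugacy class of a self-normalizing subgroup $M$ with $G_1\lneq M$ and $\rk(M)<k+N$.}
\smallskip

Indeed, $G_1$ is a factor in the Kurosh decomposition of $M$, and $\rk(M)\ge2$. There is a restriction map $H\to\Out(M)$, whose image permutes the finitely many $M$--conjugacy classes of nontrivial intersections $M\cap gG_ig^{-1}$. A finite index subgroup fixes all of these classes, and the inductive hypothesis applies to its image in $\Out(M)$.

By Theorem~\ref{thm:horbez}(2) and the remark after it, there are two cases.

\smallskip
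\noindent\textbf{Case 1.} \emph{$H$ preserves the conjugacy class of a proper relative free factor $M$.}
If $G_1$ is conjugate into $M$, apply $(*)$. Otherwise, form a new free product decomposition by replacing those $G_i$ that are conjugate into $M$ with the single factor $M$. It has $G_1$ and $M$ as factors, up to conjugacy. The quantity $k+N$ drops by $\rk(M)-1$. If $\rk(M)=1$, then $M$ is infinite cyclic and contains no conjugate of any $G_i$, so $N$ drops by one. Either way induction applies.

\smallskip
\noindent\textbf{Case 2.} \emph{$H$ preserves the homothety class of an admissible tree $T$.}
Let $x$ be the unique fixed point of $G_1$, and let $M=\Stab(x)$. For each representative $\phi$ of an element of $H$, there is a homothety $f_\phi$ of $T$ with $f_\phi(gy)=\phi(g)f_\phi(y)$ for all $g\in G$ and $y\in T$. It is unique, since a homothety commuting with $G$ fixes the orbit $Gx$ and hence its convex hull $T$. So the preimage of $H$ in $\Aut(G)$ acts on $T$, extending the action of $\Inn(G)=G$.

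Let $\widetilde H$ be the subgroup of this preimage that preserves $G_1$. It maps onto $H$ with kernel $G_1$. It fixes $x$, and so preserves $M$. Also $M$ is self-normalizing, because $x$ is its only fixed point. If $M\neq G_1$, then Theorem~\ref{thm:horbez}(3) lets us apply $(*)$.

Suppose $M=G_1$. This group acts on the directions at $x$ with finitely many orbits, by Theorem~\ref{thm:horbez}(3). It acts freely, as arc stabilizers are trivial. Hence the stabilizer in $\widetilde H$ of one direction at $x$ maps isomorphically onto a finite index subgroup of $H$. Its action on $G_1$ is the required lift.
\end{proof}

\section{The Tits Alternative}\label{sec:TA}

\subsection{The induction}

\begin{prop}\label{prop:induction}
Let $G$ be prepared, and let $H\le\Out(G)$ be $F_2$--free and triangular for an ordering $(W,\preceq)$.
\begin{enumerate}
\item For each $v\in W\setminus K$, the homomorphism $\rho_v\colon H\to\Out(G_v)$ virtually lifts.
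\item Suppose $G_v$ satisfies $\TA$ for all $v\notin K$. If $\rho_v(H)=1$ for all $v\in W$, then $H\in\C$.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on $|\Gamma|$. If $\Gamma=\{v\}$, then (1) is vacuous, and (2) holds because $\rho_v$ is the inclusion. Otherwise, by Lemma~\ref{lem:out0}, we may assume $H\le\Out^0(G)$. For each piece $\Lambda$, Lemma~\ref{lem:rhov}(3) allows us to apply the inductive hypothesis to $\rho_\Lambda(H)$.

(1) If $v$ is a non-cone vertex of some piece $\Lambda$, we are done, as $\rho_v=\rho_v\circ\rho_\Lambda$. This is always so in type (II). It is also always so in type (III): choose a vertex at distance two from $v$, a common neighbor $x$ of the two, and a maximal join containing $\st(x)$.

In type (I), two possibilities remain. If $v$ lies in no piece, then $G_v\cong\Z$ and $\Aut(G_v)=\Out(G_v)$. If $v$ is a cone vertex of its piece $\Lambda$, then $\rho_\Lambda$ virtually lifts to $\Aut(G_\Lambda)$ by Proposition~\ref{prop:lift}. Composing this lift with the homomorphism of Lemma~\ref{lem:rhov}(2), for the graph $\Lambda$, gives a virtual lift of $\rho_v$.

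(2) By induction $\rho_\Lambda(H)\in\C$ for every piece $\Lambda$. So it suffices to show that $H_0=H\cap\bigcap_\Lambda\ker\rho_\Lambda$ lies in $\C$.

In type (I) there are no cone vertices, so each $G_\Lambda$ satisfies $\TA$ by \cite{AM}. Then $H_0\in\C$ by Theorem~\ref{thm:horbez}(1). In type (II) we use Proposition~\ref{prop:kernelII}. In type (III) every star lies in a piece, so $H_0$ is contained in the group $\mathcal{K}$ of Proposition~\ref{prop:kernelIII}.
\end{proof}

\subsection{The general criterion}

\begin{proof}[Proof of Theorem~\ref{thms:main}]
We prove both statements for $\TA$, under the convention of Section~\ref{sec:C}.

\smallskip
\noindent\emph{Necessity.} For a twin class $X$, extension by the identity embeds $\Aut(G_X)$ in $\Aut(G)$. As $G_K$ is a direct factor, it also embeds $\Out(G_K)$ in $\Out(G)$.

Let $X\neq K$, and choose a vertex $y\notin X$ not adjacent to $X$. Suppose the extension of $\alpha\in\Aut(G_X)$ equals $\ad_g$. The retraction of $g$ to $G_X*G_y$ normalizes both free factors, so it is trivial, and $\alpha=1$. Thus $\Aut(G_X)$ embeds in $\Out(G)$.

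\smallskip
\noindent\emph{Sufficiency in (1).} We change the graph product decomposition in two steps. First collapse each twin class $X$ to a single vertex with group $G_X$. The new graph has no twins, and its vertex groups have Grushko decompositions, since nontrivial direct products are freely indecomposable. Now $\Out(G_v)$ satisfies $\TA$ for the cone vertex, if there is one, and $\Aut(G_v)$ satisfies $\TA$ for every other vertex. For the latter vertices $G_v$ also satisfies $\TA$, being an extension of $\Inn(G_v)$ by $Z(G_v)\in\C$.

Next, replace each non-cone vertex $v$ whose group is freely decomposable by pairwise non-adjacent vertices, one for each factor $A$ of a Grushko decomposition of $G_v$, each joined to the old neighbors of $v$. Since $A\le G_v$ and $\Aut(A)\le\Aut(G_v)$, both $A$ and $\Aut(A)$ satisfy $\TA$. In the polycyclic case it follows that $Z(A)$ is finitely generated, and so is the retract $A$ of $G_v$; thus the convention remains in force. No twins are created. Indeed, if $u$ and $u'$ are distinct vertices replacing $v$, then every neighbor of $u$ has $u'$ in its star, while $u$ does not.

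The graph product now satisfies (A1), and it satisfies (A2) by Lemma~\ref{lem:sym}. Let $H\le\Out(G)$ be $F_2$--free. By Corollary~\ref{cor:triangular} and Proposition~\ref{prop:induction}(1), after passing to a finite index subgroup we may assume that $H$ is triangular and that $\rho_v$ lifts to $\Aut(G_v)$ for every $v\in W\setminus K$. For such $v$, the group $\rho_v(H)$ is a quotient of an $F_2$--free subgroup of $\Aut(G_v)$, so it lies in $\C$. For $v\in K$ it is an $F_2$--free subgroup of $\Out(G_v)$, and again lies in $\C$. The common kernel of the $\rho_v$ lies in $\C$ by Proposition~\ref{prop:induction}(2). Hence $H\in\C$.

\smallskip
\noindent\emph{Sufficiency in (2).} The argument used for necessity embeds $\Aut(G)$ in $\Out(G*\Z_2)$. The graph for $G*\Z_2$ is $\Gamma$ with an isolated vertex added. It has no cone vertices, and its twin classes are those of $\Gamma$ together with the new vertex. Now apply (1).
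\end{proof}

\subsection{Separating twins}
What remains is a question about direct products. The commutation of projections below is a classical observation from the theory of normal endomorphisms. No uniqueness of direct decompositions is needed.

\begin{prop}\label{prop:direct}
Let $A=A_1\times\dots\times A_n$, where each $A_i$ is finitely generated, $Z(A_i)\in\C$, and $\Inn(A_i)$ satisfies the ascending chain condition on direct factors. Then $\Aut(A)$ satisfies $\TA$ if and only if every $\Aut(A_i)$ does. The same is true with $\Out$ in place of $\Aut$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, write $\bar A=A/Z(A)=\prod\bar A_i$.

Let $e\colon A\to A$ be the projection onto one factor of a direct decomposition of $A$. It induces a projection $\bar e$ of $\bar A$, and $[e(x),y]=e([x,y])=[x,e(y)]$ for all $x,y\in A$. If $f$ is another such projection, then
\[[ef(x),y]=[f(x),e(y)]=fe([x,y])=[fe(x),y].\]
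Hence $\bar e\bar f=\bar f\bar e$. The set $\mathcal{E}$ of all the maps $\bar e$ is therefore commutative. It contains the projections $\bar p_i$ induced by $p_i\colon A\to A_i$, so its members preserve each $\bar A_i$.

We claim that $\mathcal{E}$ is finite. If not, its members have infinitely many distinct restrictions to some $D_0=\bar A_i$. One of them splits $D_0$ as a product $D_1\times L_1$ of nontrivial subgroups, its image and kernel in some order. Both are $\mathcal{E}$--invariant by commutativity, and we may assume that $\mathcal{E}$ has infinitely many restrictions to $D_1$. Repeating this gives a strictly ascending chain $L_1<L_1\times L_2<\cdots$ of direct factors of $\bar A_i\cong\Inn(A_i)$, a contradiction.

The group $\Aut(A)$ permutes $\mathcal{E}$ by conjugation, so a finite index subgroup preserves each $A_iZ(A)$. Let $O$ be the kernel of the action of this subgroup on the abelianization of $A$. The automorphism group of the abelianization satisfies $\TA$, so it is enough to prove $\TA$ for $O$, respectively for $O/\Inn(A)$.

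For $\phi\in O$, put $\phi_i=p_i\circ\phi|_{A_i}$. If $x\in A_i$, then $\phi(x)=\phi_i(x)z$, where $z$ is central and lies in $\prod_{j\neq i}[A_j,A_j]$. Every $\psi\in O$ preserves $[A_j,A_j]$, because this is the commutator subgroup of $A_jZ(A)$. So $p_i\psi(z)=1$ and $(\psi\phi)_i=\psi_i\phi_i$. We obtain a homomorphism $O\to\prod\Aut(A_i)$.

An element of its kernel has the form $x\mapsto xf(x)$, for a homomorphism $f\colon A\to Z(A)\cap[A,A]$. Any such $f$ kills $[A,A]$, so composition corresponds to multiplying the maps $f$. The kernel therefore embeds in $\Hom(A,Z(A))\in\C$. This proves the statement for $\Aut$. Finally $\Inn(A)$ maps onto $\prod\Inn(A_i)$, so the kernel of $O/\Inn(A)\to\prod\Out(A_i)$ is a quotient of the previous kernel. This proves it for $\Out$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:vertex}]
Combine Theorem~\ref{thms:main} with Proposition~\ref{prop:direct}, applied to each twin class with at least two vertices.
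\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:poly}]
Let $\C$ be the class of virtually polycyclic groups. As $G_v$ satisfies $\TA$, its center is finitely generated. An $F_2$--free subgroup of $\Inn(G_v)$ has $F_2$--free preimage in $G_v$, so $\Inn(G_v)$ satisfies $\TA$ too. A strictly ascending chain of direct factors of $\Inn(G_v)$ would give a direct sum of infinitely many nontrivial cyclic subgroups, which is impossible. So Theorem~\ref{thms:main} and Proposition~\ref{prop:direct} give the first statement.

If every $\Out(G_v)$ also satisfies $\TA$, then so does every $\Aut(G_v)$, and hence so does $\Out(G)$. The group $G$ is finitely generated and satisfies $\TA$ by \cite{AM}.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

In both examples the obstruction is a direct sum of infinitely many copies of $\Alt(5)$. This group is locally finite and not virtually solvable.

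\subsection{Direct products}
We build a $2$--generator subgroup of an infinite product that contains the direct sum, as B.~H.~Neumann did with alternating groups \cite{Neumann}. Our factors are small cancellation groups. The use of torsion to control their automorphisms is borrowed from Bumagin and Wise \cite{BW}.

Let $F$ be free on $a,b$. Put $x=a^2b^2$ and $y=a^2b^3$, and for $n\ge1$ let
\[t_n=x^{m}y\,x^{m+1}y\cdots x^{2m-1}y,\qquad m=2^{n+5}.\]
With $R=\{a^{31},b^{37},(ab)^{41}\}$, define
\[S_j=\langle a,b\mid R,\ at_1,\dots,at_{j-1},\ t_j\rangle\quad(j\ge1),\qquad S_\infty=\langle a,b\mid R,\ at_1,at_2,\dots\rangle.\]

These presentations satisfy $C'(1/10)$. Indeed, all relators are positive words, and all syllables of the cyclic words $t_n$ and $at_n$ have length $2$ or $3$. So pieces in the relators from $R$ have length at most $3$. A subword of $t_n$ or $at_n$ containing $b^3$ twice determines $n$ and its own position, by the number of syllables $b^2$ in between. So a piece in one of these relators has length less than $17m$, while $|t_n|\ge4m^2$.

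We use three standard consequences. A nonempty reduced word representing the identity contains more than $7/10$ of a relator \cite[Theorem V.4.4]{LS}. The groups $S_j$ with $j<\infty$ are hyperbolic. Every finite subgroup is conjugate into $\langle a\rangle$, $\langle b\rangle$ or $\langle ab\rangle$, and these have orders $31$, $37$ and $41$ \cite{Huebschmann}.

\begin{lem}\label{lem:rigid}
Up to an inner automorphism, every isomorphism $S_i\to S_j$, for $1\le i,j\le\infty$, has the form $a\mapsto a^k$, $b\mapsto b^l$. In particular $\Out(S_j)$ is abelian.
\end{lem}

\begin{proof}
After conjugating, $a\mapsto a^k$ and $b\mapsto gb^lg^{-1}$, where $0<|k|\le15$, $0<|l|\le18$, and $g$ is a shortest word representing an element of the double coset $\langle a\rangle g\langle b\rangle$. Suppose $g$ is nonempty. Then it begins with $b^{\pm1}$, ends with $a^{\pm1}$, and contains no more than half of any relator.

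The word $(a^kgb^lg^{-1})^{41}$ is reduced and represents the identity. So it has a subword $u$ forming more than $7/10$ of a cyclic permutation $r$ of a relator or its inverse. Its syllables are too short for $r$ to be a power of $a$ or of $b$. Since $u$ or $u^{-1}$ is positive, $u$ contains neither $b^{\mp1}a^kb^{\pm1}$ nor $a^{\pm1}b^la^{\mp1}$. Hence $u$ is a subword of $a^kgb^l$ or of $b^lg^{-1}a^k$. The parts of $u$ lying in $a^k$ and $b^l$ are pieces. So more than half of $r$ lies in $g^{\pm1}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Sj}
For $j<\infty$, the group $S_j$ is nontrivial, perfect, centerless and directly indecomposable. Every $F_2$--free subgroup of $\Aut(S_j)$ is solvable of derived length at most $3$.
\end{lem}

\begin{proof}
An $F_2$--free subgroup of $S_j$ is virtually cyclic. As finite subgroups are cyclic of odd order, it is metabelian. The relators in $R$ force $S_j$ to be perfect, and $a\neq1$, so $S_j$ is non-elementary. Killing any of $a$, $b$, $ab$ kills the whole group, so there is no nontrivial finite normal subgroup. A non-elementary hyperbolic group with this property is centerless and directly indecomposable. The last assertion now follows from Lemma~\ref{lem:rigid}.
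\end{proof}

\begin{proof}[Proof of Theorem~\ref{thms:examples}(1)]
Let $N_j$ be the kernel of $F\to S_j$, and let $M_j$ be the normal closure of $at_j$ in $F$. Then $N_jM_j$ contains $a$ and $R$, so it equals $F$. Since $M_j\le N_i$ for $i>j$, we get $N_iN_j=F$ for all $i\neq j$. Thus each of $N_1,\dots,N_{j-1},M_j$ maps onto $S_j$. So does their iterated commutator, because $S_j$ is perfect. It follows that
\begin{equation}\label{eq:isolate}
\textstyle\bigcap_{i\neq j}N_i\ \text{ maps onto }S_j.
\end{equation}

The $N_j$ are distinct. By Lemma~\ref{lem:rigid}, each isomorphism class therefore contains only finitely many of the $S_j$. Choose an infinite set $J$ of positive integers such that the $S_j$ with $j\in J$ are pairwise non-isomorphic. Let $A$ be the image of $F$ in $\prod_{j\in J}S_j$. By \eqref{eq:isolate} it contains $D=\bigoplus_{j\in J}S_j$. So $A$ is centerless, and $A=S_j\times C_j$, where $C_j$ is both the centralizer of $S_j$ and the kernel of the $j$th projection.

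Let $\phi\in\Aut(A)$ and $j\in J$. There is $i\in J$ with $\phi(S_j)\not\le C_i$. Applying Lemma~\ref{lem:factor} to $A=S_i\times C_i$ gives $\phi(S_j)=S_i$, so $i=j$. Thus $\phi$ preserves every $S_j$ and every $C_j$, and $\Aut(A)$ embeds in $\prod_{j\in J}\Aut(S_j)$. By Lemma~\ref{lem:Sj}, every $F_2$--free subgroup of $\Aut(A)$ is solvable. So $\Aut(A)$ and its subgroup $A$ satisfy the Tits Alternative.

Next we show that $\Out(A)$ is abelian. A word that is trivial in $S_\infty$ is trivial in $S_j$ for all large $j$. Conversely, if $w$ is trivial in $S_j$ and $|t_j|\ge2|w|$, then Dehn's algorithm for $w$ never uses $t_j$, so $w$ is trivial in $S_\infty$. Hence $A/D\cong S_\infty$, and we have a homomorphism
\[\Out(A)\to\Out(S_\infty)\times\prod_{j\in J}\Out(S_j)\]
to an abelian group. An element of the kernel has a representative $\phi$ acting trivially on $A/D$. Then $\phi(a)a^{-1}$ and $\phi(b)b^{-1}$ lie in $D$, so $\phi$ is the identity on all but finitely many $S_j$. It is inner on the rest, and so it is conjugation by an element of $D$. The homomorphism is therefore injective.

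Finally, for each $j\in J$ let $\Alt(5)$ act on $A^5=S_j^5\times C_j^5$ by permuting the copies of $S_j$ and fixing $C_j^5$. These actions commute. Inner automorphisms preserve each copy of each $S_j$. So $\bigoplus_J\Alt(5)$ embeds in both $\Aut(A^5)$ and $\Out(A^5)$.
\end{proof}

\subsection{Free products}

\begin{proof}[Proof of Theorem~\ref{thms:examples}(2)]
Let $B$ be the free product of the groups $\Z[1/p]$ over all primes $p$. In $B*B*B*B*B$, permuting the five copies of $\Z[1/p]$ for each $p$ embeds $\bigoplus_p\Alt(5)$ in the outer automorphism group. We show that every $F_2$--free subgroup of $\Aut(B)$ is metabelian.

By Kurosh's theorem, $\Aut(B)$ preserves the conjugacy class of each factor. It therefore acts on the quotient $B_n$ obtained by killing the factors with $p>n$, and it embeds in $\prod_n\Aut(B_n)$. The group $\Aut(B_n)$ maps to the abelian group $\prod_{p\le n}\Aut(\Z[1/p])$. The kernel $L_n$ consists of the automorphisms that agree with a conjugation on each factor. It suffices to show that $\phi,\psi\in L_n$ commute whenever $\langle\phi,\psi\rangle$ is $F_2$--free.

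Choose a nontrivial cyclic subgroup in each factor of $B_n$, so large that the free group $E$ they generate contains conjugating elements for $\phi^{\pm1}$ and $\psi^{\pm1}$ on every factor. Then $\langle\phi,\psi\rangle$ preserves $E$ and acts trivially on its abelianization. It acts faithfully on $E$, since roots in $B_n$ are unique. So it embeds in the Torelli group $\IA(E)\le\Aut(E)\le\Out(E*\Z)$, and it is virtually abelian by \cite{BFH00,BFH05,BFH04}. The group $\IA(E)$ is residually torsion-free nilpotent \cite{Andreadakis}, so elements of it with commuting nonzero powers commute. Hence $\phi$ and $\psi$ commute.
\end{proof}

\end{document}
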